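\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\why}[1]{\par\noindent{[[}\,#1\,{]]}\smallskip}

\begin{document}

\title{Computing the Tutte polynomial by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Husfeldt, Kaski, and Koivisto showed how to compute the Tutte
polynomial of an $n$-vertex graph at polynomial cost per connected vertex
set. They also gave a polynomial-space algorithm with running time
$3^nn^{O(1)}$, and a tradeoff between time and space. Their proof takes the
fast zeta and Moebius transforms apart and rebuilds them over connected
sets.

We give a simpler proof of all three bounds. The transform algorithms and
the analysis of their intermediate values are replaced by one line of
double counting, a form of Kelly's lemma from graph reconstruction. The
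resulting algorithm over connected sets tabulates only graph invariants, so
isomorphic subgraphs can share a table entry.
\end{abstract}

\maketitle

\section{Introduction}

Although Tutte's polynomial is best known for its behaviour under
operations on edges, he also studied what happens when a \emph{vertex} is
deleted. For a graph $G=(V,E)$ the polynomial is
\begin{equation}\label{eq:tutte}
T_G(x,y)=\sum_{F\subseteq E}(x-1)^{c(F)-c(E)}(y-1)^{c(F)+|F|-|V|}\,,
\end{equation}
where $c(F)$ counts the components of $(V,F)$. Tutte proved that, for a
simple graph on three or more vertices, it is determined by the
vertex-deleted subgraphs \cite{Tut79}. Results of this kind start from an
observation of Kelly \cite{Kel57}: a subgraph that misses $k$ vertices
survives exactly $k$ of the deletions.

The algorithmic theory has used other tools. Bj\"orklund, Husfeldt, Kaski,
and Koivisto \cite{BHKK08} adapted fast transforms on the subset lattice to
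compute $T_G$ at a cost governed by $\sigma(G)$, the number of connected
vertex sets. In this paper we show that Kelly's observation can do the
work of those transforms, and that it needs almost no adapting.

\subsection{Result and consequences}

We give a self-contained proof of the main theorem of \cite{BHKK08}.

\begin{Thm}[Bj\"orklund, Husfeldt, Kaski, and Koivisto]\label{thm:main}
Given a graph $G$ with $n$ vertices, all coefficients of $T_G$ can be found
using
\begin{enumerate}
\item[(a)] $\sigma(G)n^{O(1)}$ time and space;
\item[(b)] $3^nn^{O(1)}$ time and $n^{O(1)}$ space;
\item[(c)] $3^{n-s}2^sn^{O(1)}$ time and $2^sn^{O(1)}$ space, for each
$s=0,1,\ldots,n$.
\end{enumerate}
\end{Thm}

Our recurrence for part (a) treats all vertices alike, which yields a
by-product. Let $\iota(G)$ be the number of \emph{isomorphism types} of
connected induced subgraphs of $G$. It never exceeds $\sigma(G)$ and can be
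exponentially smaller, as it is for complete bipartite graphs.

\begin{Cor}\label{cor:types}
For a simple graph $G$ with $n$ vertices, all coefficients of $T_G$ can be
found in time $\iota(G)\exp\bigl((\log n)^{O(1)}\bigr)$.
\end{Cor}

The theorem is proved in \S\ref{sec:tuples} and \S\ref{sec:deletion}, with
no appeal to cited results. The corollary also needs canonical forms of
graphs and is proved in Appendix~\ref{app:types}.

\subsection{Overview of techniques}

Our starting point is the formula of \cite{BHKK08} that reduces $T_G$ to
two nested sums over vertex subsets. We derive it in one step by counting
tuples of subgraphs (\S\ref{sec:tuples}). Evaluating the sums as they stand
gives part (b). The difficulty lies in evaluating them faster, above all
without visiting the disconnected sets.

For this we let an indeterminate $t$ record how many vertices each term of
a subset sum leaves out. The derivative of the sum for $X$ is then the
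total of the sums for the sets $X\setminus\{v\}$, so one integration
recovers it (\S\ref{sec:kelly}). This recurrence has the same function on
both sides, so there are no partial transforms to define or analyse. On a
disconnected set the function factors by the distributive law. Applying the
recurrence to both sums gives part (a) (\S\ref{sec:connected}), and
applying it within a fixed set of $s$ vertices gives part (c)
(\S\ref{sec:tradeoff}). The price is one more indeterminate, and exact
divisions by integers up to $n$.

\subsection{Conventions}

Throughout, $G=(V,E)$ is undirected, with $n\geq1$ vertices and $m$ edges;
loops and parallel edges are permitted. As in \cite{BHKK08}, the bounds are
stated for $m=n^{O(1)}$; in general one reads $(n+m)^{O(1)}$ for
$n^{O(1)}$. All algorithms are deterministic, and costs are measured in
bits on a random-access machine.

Subgraphs need not be induced, and the graph without vertices counts as a
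subgraph. For $X\subseteq V$, the induced subgraph is $G[X]$ and its number
of edges is $e(X)$. The set $X$ is \emph{connected} if it is nonempty and
$G[X]$ is connected. The \emph{components} of $X$ are the vertex sets of
the components of $G[X]$. We abbreviate $X\setminus\{v\}$ to $X-v$, and
$[z^n]$ extracts the coefficient of $z^n$. Empty products equal $1$.

\section{Prior work: Transforms and reconstruction}

\subsection{The original proof}

The argument of \cite{BHKK08} has three parts; we use the numbering of the
arXiv version.

\begin{description}
\item[The formula] In \cite[\S3]{BHKK08}, interpolation and the
Fortuin--Kasteleyn identity \cite{FK72} lead to the Potts model, which is
then evaluated by inclusion--exclusion \cite{BHKK07,BHK09}. Our
Lemma~\ref{lem:tuples} is the same formula, and its proof merges the same
ideas into a single count.

\item[Connected sets] The fast transforms, which go back to Yates
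\cite{Yat37}, process the vertices in a fixed order. In
\cite[\S4.1 and Appendix~A.2]{BHKK08}, subsets are accordingly partitioned
by common suffix (Lemma~4), and a three-index table of partially
transformed values is introduced (Definition~5). Two coupled recurrences
are verified for this table (Algorithm~U), and its entries are shown to
factor over components (Lemmas~6 and~7). We keep the idea of factoring over
components. The construction itself is replaced by Lemma~\ref{lem:kelly}
and equation~\eqref{eq:product} below.

\item[The tradeoff] In \cite[Appendix~B]{BHKK08}, both transforms are split
along a bipartition of $V$, and the fast zeta transform is called on one
side. We keep the bipartition. Lemma~\ref{lem:kelly} serves here too, so no
second algorithm has to be imported.
\end{description}

An alternative recursion is sketched in \cite[\S4.2]{BHKK08}. It relies on
fast subset convolution, needs an analogue of Algorithm~U to reach part
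(a), and does not give polynomial space. Later work reduces the space for
the chromatic polynomial \cite{BHKK11}, and distributes the computation of
$T_G$ using fast matrix multiplication \cite{BK16}. We know of no later
simplification of the proof of part (a).

\subsection{Reconstruction from vertex-deleted subgraphs}

The identity in Lemma~\ref{lem:kelly} is classical. It is Kelly's lemma
\cite{Kel57} written for generating functions, and derivative formulas of
this shape are known for the characteristic polynomial and other graph
polynomials \cite{LG95}. Trinks \cite{Tri12} applies the same double count
to his subgraph counting polynomial, of which our $A(X)$ below is a
specialisation. Counting tuples of subgraphs by their union is the method
of Kocay \cite{Koc81}.

The closest relative of Corollary~\ref{cor:types} that we know is due to
Thatte \cite{Tha05}. Following Biggs \cite{Big93}, he recovers the rank
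polynomial, a form of $T_G$, from an incidence matrix whose rows and
columns are isomorphism types of induced subgraphs. These reconstruction
results concern which data determine an invariant. Our contribution is to
use Kelly's lemma as an algorithm, at polynomial cost per connected set.

\section{The Tutte polynomial via tuples of subgraphs}\label{sec:tuples}

It is enough to compute
\[
Z(q,w)=\sum_{F\subseteq E}q^{c(F)}w^{|F|}\,,
\]
since replacing each monomial $q^kw^\ell$ by
$(x-1)^{k-c(E)}(y-1)^{k+\ell-n}$ and expanding gives \eqref{eq:tutte}. The
degree of $Z$ in $q$ is $n$, so interpolation recovers it in polynomial
time from $Z(1,w),\ldots,Z(n+1,w)$. From now on $q$ is one of the integers
$1,2,\ldots,n+1$.

\subsection{The counting identity}

For $X\subseteq V$ define polynomials in $\mathbb Z[w,z]$ by
\[
f(X)=z^{|X|}(1+w)^{e(X)}\,,\qquad A(X)=\sum_{Y\subseteq X}f(Y)\,.
\]
Thus $A(X)$ enumerates the subgraphs of $G[X]$, with $z$ marking vertices
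and $w$ marking edges.

\begin{Lem}\label{lem:tuples}
We have
\begin{equation}\label{eq:tuples}
Z(q,w)=[z^n]\sum_{X\subseteq V}(-1)^{n-|X|}A(X)^q\,.
\end{equation}
\end{Lem}

\begin{proof}
The power $A(X)^q$ enumerates $q$-tuples of subgraphs of $G[X]$. A tuple
whose vertex sets have union $U$ is counted in the sum with multiplicity
$\sum_{U\subseteq X\subseteq V}(-1)^{n-|X|}$, which is $1$ if $U=V$ and $0$
otherwise. Among the tuples with $U=V$, the coefficient of $z^n$ selects
those whose members are pairwise vertex-disjoint. To specify such a tuple
is to choose its set $F$ of edges, and then to assign each component of
$(V,F)$ to one of the $q$ members. Hence each $F\subseteq E$ contributes
$q^{c(F)}w^{|F|}$.
\end{proof}

\subsection{The direct algorithm}

We first dispose of the cost of arithmetic. Every polynomial that we form
in evaluating \eqref{eq:tuples}, here or in \S\ref{sec:deletion}, is a
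signed sum of at most $n2^n$ terms $t^if(Y)$ or $t^iA(Y)^j$, where $t$ is a
third indeterminate, $i\leq n$, and $j\leq q$. Since $G$ has at most
$2^{n+m}$ subgraphs, the degrees and the bit lengths of the coefficients
are $O(n(n+m))$. So each operation on these polynomials takes $n^{O(1)}$
time and space.

Now evaluate \eqref{eq:tuples} by two nested loops, over $X\subseteq V$ and
$Y\subseteq X$, each with a running total. There are $3^n$ pairs $(X,Y)$,
and part (b) of Theorem~\ref{thm:main} follows.

\section{Improvements by vertex deletion}\label{sec:deletion}

\subsection{The Kelly identity}\label{sec:kelly}

For any function $g$ from the subsets of a finite set to $\mathbb Z[w,z]$,
put
\[
g_t(X)=\sum_{D\subseteq X}t^{|D|}g(X\setminus D)\,.
\]
Both of our sums are values of such polynomials in $t$. Indeed,
$A(X)=f_1(X)$, and Lemma~\ref{lem:tuples} says that
\begin{equation}\label{eq:short}
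Z(q,w)=[z^n]\,h_{-1}(V)\,,\qquad\text{where } h(X)=f_1(X)^q\,.
\end{equation}

\begin{Lem}[Kelly]\label{lem:kelly}
For every $g$ and $X$,
\[
g_t(X)=g(X)+\int_0^t\sum_{v\in X}g_u(X-v)\,du\,.
\]
\end{Lem}

\begin{proof}
The two sides agree at $t=0$. Counting each $D$ once for each of its
elements gives
\[
\frac{d}{dt}\,g_t(X)
=\sum_{v\in X}\ \sum_{D:\,v\in D\subseteq X}t^{|D|-1}g(X\setminus D)
=\sum_{v\in X}g_t(X-v)\,.\qedhere
\]
\end{proof}

The integration just replaces $u^{k-1}$ by $t^k/k$. The divisions are exact
because $g_t(X)$ has integer coefficients.

\subsection{A recurrence over connected sets}\label{sec:connected}

Call $g$ \emph{multiplicative} if $g(\emptyset)=1$ and
$g(X\cup Y)=g(X)g(Y)$ whenever $X,Y\subseteq V$ are disjoint and no edge
joins them. In that case $g_t$ is multiplicative too, since
$g_t(\emptyset)=1$ and, for such $X$ and $Y$,
\begin{equation}\label{eq:product}
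g_t(X\cup Y)
=\sum_{D\subseteq X}\sum_{D'\subseteq Y}
 t^{|D|+|D'|}g(X\setminus D)\,g(Y\setminus D')
=g_t(X)\,g_t(Y)\,.
\end{equation}
For multiplicative $g$, Lemma~\ref{lem:kelly} therefore reads
\begin{equation}\label{eq:rec}
g_t(X)=g(X)+\int_0^t\sum_{v\in X}\
\prod_{C\text{ component of }X-v}g_u(C)\,du\,.
\end{equation}
The function $f$ is multiplicative, because vertex and edge counts add.
Hence so are $f_1$ and its power $h$, and \eqref{eq:rec} applies to both
$f$ and $h$. This gives the following algorithm, whose steps are justified
in double brackets.

\medskip\noindent\textbf{Algorithm K.} (\emph{Vertex deletion.})\\
\emph{Input:} The graph $G$ and the integer $q$.\\
\emph{Output:} The polynomial $Z(q,w)$.
\begin{itemize}
\item[\textbf{K1:}] List the connected sets by increasing size. Start with
the singletons. To get the next size, extend each set by one neighbouring
vertex in all possible ways, sort, and discard duplicates.
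\why{No set is missed, since a connected set with two or more vertices
stays connected when a leaf of a spanning tree is removed.}

\item[\textbf{K2:}] For each listed set $X$ in turn, compute $f_t(X)$ by
\eqref{eq:rec}, then $h(X)=f_1(X)^q$, and then $h_t(X)$ by \eqref{eq:rec}.
Store $f_t(X)$ and $h_t(X)$.
\why{Each $C$ in \eqref{eq:rec} is connected and smaller than $X$, so its
values are already stored.}

\item[\textbf{K3:}] Return $[z^n]\prod_C h_{-1}(C)$, where $C$ ranges over
the components of $V$.
\why{The product is $h_{-1}(V)$ by \eqref{eq:product}; now use
\eqref{eq:short}.}
\end{itemize}

Step K1 generates at most $n$ candidates from each connected set. Step K2
spends $O(n^2)$ polynomial operations and table look-ups on each connected
set, and a look-up is a binary search among at most $2^n$ entries. Time and
space are thus $\sigma(G)n^{O(1)}$, which is part (a) of
Theorem~\ref{thm:main}.

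\subsection{A time--space tradeoff}\label{sec:tradeoff}

Fix $S\subseteq V$ with $|S|=s$. We evaluate \eqref{eq:tuples} in batches,
one for each $P\subseteq V\setminus S$, consisting of the sets $P\cup X$
with $X\subseteq S$. Given $P$, tabulate
\[
g(Y)=\sum_{Q\subseteq P}f(Q\cup Y)\qquad(Y\subseteq S)
\]
by direct summation. Then tabulate $g_t(X)$ for all $X\subseteq S$ in order
of size, using Lemma~\ref{lem:kelly}, which holds for arbitrary $g$. Since
$g_1(X)=A(P\cup X)$, we can add the terms of this batch to a running total
and erase both tables.

A batch takes $2^sn^{O(1)}$ space and $2^{|P|}2^sn^{O(1)}$ time, and
$\sum_P2^{|P|}=3^{n-s}$. This gives part (c) and completes the proof of
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bab19}
L.~Babai, Canonical form for graphs in quasipolynomial time: preliminary
report, \emph{Proc.\ 51st STOC}, 2019, pp.~1237--1246.

\bibitem{Big93}
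N.~Biggs, \emph{Algebraic Graph Theory}, 2nd ed., Cambridge University
Press, 1993.

\bibitem{BHKK07}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, Fourier meets M\"obius:
fast subset convolution, \emph{Proc.\ 39th STOC}, 2007, pp.~67--74.

\bibitem{BHKK08}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, Computing the Tutte
polynomial in vertex-exponential time, \emph{Proc.\ 49th FOCS}, 2008,
pp.~677--686; arXiv:0711.2585.

\bibitem{BHKK11}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, Covering and packing in
linear space, \emph{Inform.\ Process.\ Lett.} 111 (2011), 1033--1036.

\bibitem{BHK09}
A.~Bj\"orklund, T.~Husfeldt, M.~Koivisto, Set partitioning via
inclusion--exclusion, \emph{SIAM J.\ Comput.} 39 (2009), 546--563.

\bibitem{BK16}
A.~Bj\"orklund, P.~Kaski, How proofs are prepared at Camelot,
arXiv:1602.01295, 2016.

\bibitem{FK72}
C.~M.~Fortuin, P.~W.~Kasteleyn, On the random-cluster model. I.
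Introduction and relation to other models, \emph{Physica} 57 (1972),
536--564.

\bibitem{HPR10}
G.~Haggard, D.~J.~Pearce, G.~Royle, Computing Tutte polynomials,
\emph{ACM Trans.\ Math.\ Software} 37 (2010), Article~24.

\bibitem{Kel57}
P.~J.~Kelly, A congruence theorem for trees, \emph{Pacific J.\ Math.} 7
(1957), 961--968.

\bibitem{Koc81}
W.~L.~Kocay, On reconstructing spanning subgraphs, \emph{Ars Combin.} 11
(1981), 301--313.

\bibitem{LG95}
X.~Li, I.~Gutman, A unified approach to the first derivatives of graph
polynomials, \emph{Discrete Appl.\ Math.} 58 (1995), 293--297.

\bibitem{Tha05}
B.~D.~Thatte, Kocay's lemma, Whitney's theorem, and some polynomial
invariant reconstruction problems, arXiv:math/0507375, 2005.

\bibitem{Tri12}
M.~Trinks, Proving properties of the edge elimination polynomial using
equivalent graph polynomials, arXiv:1205.2205, 2012.

\bibitem{Tut79}
W.~T.~Tutte, All the king's horses. A guide to reconstruction, in
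\emph{Graph Theory and Related Topics}, Academic Press, 1979, pp.~15--33.

\bibitem{Yat37}
F.~Yates, \emph{The Design and Analysis of Factorial Experiments}, Imperial
Bureau of Soil Science, Harpenden, 1937.

\end{thebibliography}

\appendix

\section{Proof of Corollary~\ref{cor:types}}\label{app:types}

Babai \cite{Bab19} gives an algorithm that, in time
$\exp\bigl((\log n)^{O(1)}\bigr)$, maps a simple graph with at most $n$
vertices to an isomorphic graph, its \emph{canonical form}, so that
isomorphic inputs have identical outputs. We use it to share table entries,
as Haggard, Pearce, and Royle \cite{HPR10} share the results for isomorphic
graphs in deletion--contraction.

\begin{proof}
By their definitions, $f_t(X)$ and $h_t(X)$ depend only on $q$ and the
isomorphism type of $G[X]$. Omit step K1 and carry out K2 recursively on
demand, starting from the components of $V$. Keep the results in a balanced
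search tree, keyed by the canonical form of $G[X]$. Recursive requests
concern strictly smaller connected sets, so each of the $\iota(G)$ types is
processed at most once for each $q$. Processing a type takes $O(n^2)$
canonical forms and $n^{O(1)}$ further time.
\end{proof}

\end{document}
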